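\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{dsfont}
\usepackage{sectsty}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\allsectionsfont{\centering\mdseries\normalsize\scshape}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\Nn}{\mathcal N}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\esssup}{esssup}
\DeclareMathOperator{\essinf}{essinf}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the vector-valued almost sure invariance principle for random expanding on average cocycles}
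\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quenched vector-valued almost sure invariance principle (ASIP) of Dragi\v cevi\'c, Hafouta and Sedro for random expanding on average cocycles. The proof compares the conditional law of a Birkhoff sum with a Gaussian law in quadratic Wasserstein distance, using only the decay of conditional moments of orders one and two. It needs no adapted norms, no perturbation theory and no earlier strong approximation theorem. It also replaces the rate $n^{1/4+\delta}$ by $n^{1/4}\log^5n$ and allows the asymptotic covariance to be degenerate.
\end{abstract}

\section{Introduction}

A sequence $A_0,A_1,\ldots$ of random vectors satisfies the almost sure invariance principle (ASIP) with rate $s_n$ if it can be coupled with independent Gaussian vectors $Z_0,Z_1,\ldots$ so that
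\[
\bigg|\sum_{k<n}A_k-\sum_{k<n}Z_k\bigg|=O(s_n)\quad\text{almost surely.}
\]
When $s_n$ is small compared with the sums, this transfers Gaussian limit laws, such as the law of the iterated logarithm, to $(A_k)$; see~\cite{PS}.

\paragraph{ASIP for deterministic dynamics.}
Scalar Birkhoff sums can often be approximated by a martingale and then embedded in Brownian motion. Vectors require other tools. Melbourne and Nicol~\cite{MN} treated vector-valued observables of nonuniformly hyperbolic maps, and Gou\"ezel~\cite{GO} reached the rate $n^{1/4+\delta}$ for bounded observables by a spectral method. His argument decouples the process along a multiscale family of blocks and gaps. It then applies Zaitsev's strong approximation theorem~\cite{Zai}, a deep multidimensional result of Koml\'os--Major--Tusn\'ady type.

\paragraph{ASIP for random dynamics.}
In the quenched problem one fixes a typical realization $\omega$ of an ergodic driving system $\sigma$ and studies the nonstationary process
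\[
A_k=\psi_{\sigma^k\omega}\circ T_\omega^k,\qquad T_\omega^k=T_{\sigma^{k-1}\omega}\circ\dots\circ T_\omega.
\]
We refer to~\cite{Kifer,DFGTV,Su} for earlier results. Dragi\v cevi\'c and Hafouta~\cite{DH} adapted Gou\"ezel's argument to this situation. Dragi\v cevi\'c, Hafouta and Sedro~\cite{DHS} then obtained the vector-valued ASIP for Buzzi's expanding on average cocycles~\cite{Buzzi}, whose correlations decay nonuniformly in $\omega$. They construct adapted norms on $BV$ and on its dual, and apply the analytic implicit function theorem to the twisted cocycle and to its adjoint. This verifies the hypotheses of~\cite[Theorem 2.1]{DH}, whose proof rests in turn on~\cite{GO} and~\cite{Zai}.

\paragraph{Contributions of the present paper.}
We prove the main theorem of~\cite{DHS}, under the same hypotheses, without any of these steps. The only dynamical result that we quote is the existence and exponential mixing of the equivariant densities (Theorem~\ref{input}), which~\cite{DHS} quotes as well. The other tools are textbook facts on martingales and on the Wasserstein distance $W_2$.

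The idea is to condition $S_n=\sum_{k<n}A_k$ on the point $T_\omega^nx$, and to compare its conditional law with the Gaussian law that has the same \emph{conditional} mean and covariance. When $n$ increases by one, the first two moments match automatically, so Taylor's formula leaves only a third order error (Lemma~\ref{mix}). These errors are controlled by the increments of a log-determinant, and their sum is at most a power of $\log n$ (Proposition~\ref{block}). We then couple the sum over each block $[q^2,(q+1)^2)$ optimally with a Gaussian vector. The coupling errors are reversed martingale differences, and the ASIP follows.

Several ingredients come from earlier work. The martingale decomposition is Gordin's~\cite{Gordin}. Deriving an ASIP from conditional $W_2$ estimates on blocks is the method of Merlev\`ede and Rio~\cite{MR} for scalar stationary sequences; see also~\cite{DMR}. Replacing one summand at a time in $W_2$ is due to Zhai~\cite{Zhai}, and was developed for martingales by Fang, Koike and Su~\cite{FKS}. Conditional covariances drive the martingale embeddings of Eldan, Mikulincer and Zhai~\cite{EMZ}. Inequality~\eqref{peyre} and its proof are Peyre's~\cite{Peyre}, and the telescoping log-determinant is familiar from regression theory~\cite{LW}. For other recent Wasserstein bounds under weak dependence, see~\cite{HL,ZX}.

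Among these, \cite{FKS} is closest to our block estimate, and its Proposition~2.1 covers the case of Lemma~\ref{mix} in which $H$ is not random. However, the nearly optimal rate in~\cite[Corollary 2.1]{FKS} requires uniformly elliptic conditional covariances with a nonrandom sum. Neither property is available here. What we add is that the covariance of the comparison Gaussian may fluctuate, and that Lemma~\ref{cov} controls these fluctuations with no ellipticity assumption.

\paragraph{Comments and directions of future research.}
We have not optimized the logarithmic factors. In particular, we do not recover the smaller power of $\log n$ obtained in~\cite[Section 3]{DHS} for scalar observables under stronger assumptions. Our argument uses the decreasing filtration generated by the maps, so it does not apply as it stands to the invertible systems covered by~\cite{DH}.

\section{A vector valued ASIP via conditional Gaussian approximation}

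\subsection{Preliminaries}

The setting is that of~\cite{DHS}. Let $(X,\G,m)$ be a probability space and let $\var\colon L^1(m)\to[0,\infty]$ be absolutely homogeneous and subadditive, with $\var(\mathds 1)=0$. Put $\|h\|_{BV}=\|h\|_1+\var(h)$ and $BV=\{h:\|h\|_{BV}<\infty\}$. One assumes that closed balls of $BV$ are compact in $L^1(m)$, that every probability density is an $L^1(m)$-limit of probability densities in $BV$, and that
\begin{gather*}
\|h\|_\infty\le C_{\var}\|h\|_{BV},\qquad
\var(gh)\le\|g\|_\infty\var(h)+\|h\|_\infty\var(g),\\
\var(1/h)\le\var(h)/(\essinf h)^2\quad\text{if }\essinf h>0,\\
\var(f\circ h)\le\|f'\|_\infty\var(h)\quad\text{if }|h|\le M\text{ and }f\in C^1[-M,M].
\end{gather*}
In particular, $\|gh\|_{BV}\le2C_{\var}\|g\|_{BV}\|h\|_{BV}$.

Let $\sigma$ be an invertible ergodic measure-preserving map of a probability space $(\Omega,\mathcal F,\mathbb P)$. Let $T_\omega$, $\omega\in\Omega$, be nonsingular maps of $X$ with measurable skew product $\tau(\omega,x)=(\sigma\omega,T_\omega x)$. We write $\mathcal L_\omega$ for the transfer operator of $T_\omega$ with respect to $m$, and $\mathcal L_\omega^n$ for that of $T_\omega^n$.

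\begin{definition}\label{good}
The cocycle $\mathcal L=(\mathcal L_\omega)$ is \emph{good} if it has the following properties, the inequalities being required for $\mathbb P$-a.e.\ $\omega$.
\begin{enumerate}
\item[(a)] $\Omega$ is a Borel set in a Polish space, $\sigma$ is a homeomorphism, and $\omega\mapsto\mathcal L_\omega$ is continuous on each member of a countable measurable cover of $\Omega$.
\item[(b)] $\|\mathcal L_\omega\|_{BV}\le C(\omega)$, where $\log C\in L^1(\mathbb P)$.
\item[(c)] For some $N$, $\var(\mathcal L_\omega^Nh)\le\alpha^N(\omega)\var(h)+K^N(\omega)\|h\|_1$ on $BV$, where $\int\log\alpha^N\,d\mathbb P<0$ and $\log K^N\in L^1(\mathbb P)$.
\item[(d)] For each $a>0$ there are $n_c(\omega)<\infty$ and $\alpha_n(\omega)>0$ such that $\essinf\mathcal L_\omega^nh\ge\alpha_n(\omega)\|h\|_1$ whenever $n\ge n_c(\omega)$, $h\ge0$ and $\var(h)\le a\|h\|_1$.
\item[(e)] $\log\essinf\mathcal L_\omega\mathds 1\in L^1(\mathbb P)$.
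\end{enumerate}
\end{definition}

A positive random variable $K$ is \emph{tempered} if $n^{-1}\log K(\sigma^n\omega)\to0$ a.e.\ as $n\to\pm\infty$.

\begin{theorem}[{\cite{Buzzi}; \cite[Propositions 23 and 28]{DS}}]\label{input}
A good cocycle has an essentially unique measurable family of probability densities $v_\omega\in BV$ with $\mathcal L_\omega v_\omega=v_{\sigma\omega}$. The norm $\|v_\omega\|_{BV}$ is tempered. There are $\lambda>0$ and a tempered $D$ such that, for a.e.\ $\omega$, all $n\ge0$ and all $h\in BV$ with $\int h\,dm=0$,
\[
\|\mathcal L_\omega^nh\|_{BV}\le D(\omega)e^{-\lambda n}\|h\|_{BV}.
\]
\end{theorem}

Put $d\mu_\omega=v_\omega\,dm$ and $d\mu(\omega,x)=d\mu_\omega(x)\,d\mathbb P(\omega)$. We check in Lemma~\ref{K} that $v_\omega>0$, so that the normalized operators $L_\omega^nh=\mathcal L_\omega^n(hv_\omega)/v_{\sigma^n\omega}$ are defined. The same lemma provides $\theta\in(0,1)$ and a tempered $K\colon\Omega\to[1,\infty)$ such that, for a.e.\ $\omega$,
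\begin{equation}\label{dec}
\Big\|L_\omega^nh-\int h\,d\mu_\omega\Big\|_{BV}\le K(\omega)\theta^n\|h\|_{BV},\qquad h\in BV,\ n\ge0.
\end{equation}

We write $|\cdot|$ for the Euclidean norm of vectors and the Hilbert--Schmidt norm of matrices. Symmetric matrices are ordered as quadratic forms, and $\Nn(a,P)$ is the Gaussian law with mean $a$ and covariance $P$. For laws $\nu,\nu'$ on $\R^d$ with finite second moments, the distance $W_2(\nu,\nu')$ is the minimum of $\|Y-Y'\|_{L^2}$ over all couplings of $Y\sim\nu$ and $Y'\sim\nu'$. We use three standard facts about it.
\begin{enumerate}
\item[(W1)] If $\nu,\nu'$ depend measurably on a parameter, an optimal coupling can be chosen measurably~\cite[Corollary 5.22]{Villani}. Averaging these couplings gives $W_2(\E\nu,\E\nu')^2\le\E\,W_2(\nu,\nu')^2$ for random laws.
\item[(W2)] If a weakly continuous curve of laws solves $\partial_s\rho_s+\dv(b_s\rho_s)=0$, then $W_2(\rho_0,\rho_1)\le\int_0^1\|b_s\|_{L^2(\rho_s)}\,ds$; see~\cite[Theorem 8.3.1]{AGS}.
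\item[(W3)] $W_2(\Nn(0,P),\Nn(0,P'))\le3\sqrt{d\,|P-P'|}$. Indeed, either law is turned into $\Nn(0,P'+|P-P'|I)$ by adding an independent Gaussian vector with covariance at most $2|P-P'|I$.
\end{enumerate}

\subsection{Statement of the main result}

For $\psi\colon\Omega\times X\to\R^d$, write $\psi_\omega=\psi(\omega,\cdot)$ and $S_n^\omega\psi=\sum_{k=0}^{n-1}\psi_{\sigma^k\omega}\circ T_\omega^k$.

\begin{theorem}\label{main}
Let $\mathcal L$ be a good cocycle, and let $K\ge1$ be any random variable satisfying~\eqref{dec} for some $\theta\in(0,1)$. Let $\psi=(\psi^1,\dots,\psi^d)\colon\Omega\times X\to\R^d$ be measurable, with $\psi_\omega^a\in BV$ and
\begin{equation}\label{obs}
\esssup_{\omega\in\Omega}\big(K(\omega)\|\psi_\omega^a\|_{BV}\big)<\infty,\qquad
\int\psi_\omega^a\,d\mu_\omega=0\ \text{ a.e.},
\end{equation}
for $1\le a\le d$. Then the following statements hold.
\begin{enumerate}
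\item There is a positive semi-definite matrix $\Sigma^2$ such that, for a.e.\ $\omega$,
\[
\lim_{n\to\infty}\frac1n\int(S_n^\omega\psi)(S_n^\omega\psi)^\top d\mu_\omega=\Sigma^2.
\]
It is singular if and only if $v\cdot\psi=r-r\circ\tau$ $\mu$-a.e.\ for some $v\in\R^d\setminus\{0\}$ and some measurable $r\colon\Omega\times X\to\R$ with $\esssup_\omega\|r(\omega,\cdot)\|_{BV}<\infty$.
\item For a.e.\ $\omega$, an extension of $(X,\G,\mu_\omega)$ carries independent centered Gaussian vectors $Z_0,Z_1,\ldots$ such that
\begin{equation}\label{as}
\Big|S_n^\omega\psi-\sum_{k<n}Z_k\Big|=o(n^{1/4}\log^5n)\quad\text{almost surely.}
\end{equation}
Moreover, for $n\ge2$ and a constant $C$ independent of $n$ and $\omega$,
\begin{align}
\Big\|S_n^\omega\psi-\sum_{k<n}Z_k\Big\|_{L^2}&\le Cn^{1/4}\log^4n,\label{L2}\\
\Big|\Cov(S_n^\omega\psi)-\Cov\Big(\sum_{k<n}Z_k\Big)\Big|&\le C.\label{varest}
\end{align}
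\end{enumerate}
\end{theorem}

\begin{remark}
This contains the main theorem of~\cite[Section 2.2]{DHS}. The variable $K$ in that statement comes with norms $\|\cdot\|_{BV}\le\|\cdot\|_\omega\le K(\omega)\|\cdot\|_{BV}$ in which $L_\omega^n$ contracts centered functions by $e^{-\lambda'n}$. It therefore satisfies~\eqref{dec} with $\theta=e^{-\lambda'}$. In~\cite{DHS} the second assertion assumes $\Sigma^2>0$, and the bounds in~\eqref{as}, \eqref{L2} and~\eqref{varest} are $O(n^{1/4+\delta})$, $O(n^{1/4+\delta})$ and $O(n^{1/2+\delta})$.
\end{remark}

\subsection{Proof of Theorem~\ref{main}: consequences of the decay of correlations}

We first justify the claims made around~\eqref{dec}. The argument is a shortened form of the one in~\cite[Section 2.3]{DHS}.

\begin{lemma}\label{K}
For a good cocycle, $\ell(\omega):=\essinf v_\omega$ is positive a.e., and~\eqref{dec} holds with some $\theta\in(0,1)$ and some tempered $K\ge1$.
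\end{lemma}

\begin{proof}
Property (d), with an integer $a>\var(v_\omega)$, gives $\ell(\sigma^n\omega)>0$ for all large $n$. By Poincar\'e recurrence, $\{\ell=0\}$ is a null set. Next, $\ell(\sigma\omega)\ge\ell(\omega)\essinf\mathcal L_\omega\mathds 1$, so by (e) the function $\log\ell\circ\sigma-\log\ell$ has an integrable negative part. By Birkhoff's theorem, $n^{-1}\log\ell(\sigma^n\omega)$ converges a.e.\ in $(-\infty,\infty]$ as $n\to\pm\infty$. It tends to $0$ in probability, so $\ell$ is tempered.

Hence $F(\omega)=\|v_\omega\|_{BV}/\ell(\omega)^2\ge1$ is tempered, and $\|1/v_\omega\|_{BV}\le F(\omega)$. Apply Theorem~\ref{input} to $(h-\int h\,d\mu_\omega)v_\omega$ and divide by $v_{\sigma^n\omega}$. This gives~\eqref{dec} with $\theta=e^{-\lambda/2}$ and
\[
K(\omega)=1+4C_{\var}^2(1+C_{\var})D(\omega)\|v_\omega\|_{BV}\sup_{n\ge0}\theta^nF(\sigma^n\omega).
\]
The supremum is finite and tempered, because $1\le F(\sigma^k\omega)\le C_\varepsilon(\omega)e^{\varepsilon|k|}$ for all $k\in\mathbb Z$ and every $\varepsilon>0$.
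\end{proof}

Fix $\omega$ such that~\eqref{dec} and~\eqref{obs} hold along its whole orbit. On $(X,\G,\mu_\omega)$, with expectation $\E$, set
\[
\G_n=(T_\omega^n)^{-1}\G,\qquad\E_n=\E[\,\cdot\mid\G_n],\qquad A_n=\psi_{\sigma^n\omega}\circ T_\omega^n,\qquad S_n=S_n^\omega\psi.
\]
The $\sigma$-algebras $\G_n$ decrease, and $A_n$ is $\G_n$-measurable. The duality defining the transfer operators gives
\begin{equation}\label{cond}
\E_n[h\circ T_\omega^i]=(L_{\sigma^i\omega}^{n-i}h)\circ T_\omega^n,\qquad0\le i\le n.
\end{equation}

\begin{lemma}\label{moments}
There is a constant $B$, independent of $\omega$, such that for $0\le i\le j\le n$, almost surely,
\begin{equation}\label{H}
|\E_nA_i|\le B\theta^{n-i},\qquad
\big|\E_n[A_iA_j^\top]-\E[A_iA_j^\top]\big|\le B\theta^{n-i}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{dec}, \eqref{obs} and~\eqref{cond}. For the second, $\E_j[A_i^aA_j^b]=h\circ T_\omega^j$, where $h=\psi^b_{\sigma^j\omega}\,L_{\sigma^i\omega}^{j-i}\psi^a_{\sigma^i\omega}$. By~\eqref{dec},
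\[
K(\sigma^j\omega)\|h\|_{BV}\le2C_{\var}\,K(\sigma^j\omega)\|\psi^b_{\sigma^j\omega}\|_{BV}\,K(\sigma^i\omega)\|\psi^a_{\sigma^i\omega}\|_{BV}\,\theta^{j-i},
\]
which is $O(\theta^{j-i})$ by~\eqref{obs}. Now apply~\eqref{cond} and~\eqref{dec} to $h$, between times $j$ and $n$.
\end{proof}

The proof of the second assertion uses nothing about the dynamics beyond~\eqref{H}. In that proof, $C$ and the constants in $O(\cdot)$ depend only on $B$, $\theta$ and $d$. Note that $\E A_i=0$, $|A_i|\le B$ and $|\E[A_iA_j^\top]|\le B^2\theta^{|j-i|}$. Hence
\begin{equation}\label{add}
\Cov(S_b-S_a)=\Cov(S_b)-\Cov(S_a)+O(1),\qquad0\le a\le b.
\end{equation}
Define
\[
M_n=S_n-\E_nS_n,\qquad\xi_n=M_{n+1}-M_n,\qquad P_n=\E_n[M_nM_n^\top],
\]
and put $S_n=M_n=\xi_n=0$ for $n<0$. Thus $P_n$ is the conditional covariance of $S_n$ given $\G_n$. By~\eqref{H}, $|S_n-M_n|\le C$. Consequently $\xi_n=A_n+\E_nS_n-\E_{n+1}S_{n+1}$ is bounded by $C$. It is $\G_n$-measurable and $\E_{n+1}\xi_n=0$, so the $\xi_n$ are reversed martingale differences. In particular,
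\begin{equation}\label{Psum}
P_n=\sum_{i<n}\E_n[\xi_i\xi_i^\top],\qquad P_{n+1}=\E_{n+1}[P_n+\xi_n\xi_n^\top].
\end{equation}
The next lemma says that the random part of $P_k$ comes from the last few $\xi_i$.

\begin{lemma}\label{cov}
For all integers $j\le k$ with $k\ge0$,
\[
P_k=\E[S_kS_j^\top]+\E_k\big[(M_k-M_j)(S_k-S_j)^\top\big]+O(\theta^{(k-j)/2}).
\]
In particular, $P_k=\Cov(S_k)+O(1)$.
\end{lemma}

\begin{proof}
Since $\E_kM_k=0$, we have
\[
P_k=\E_k[M_kS_j^\top]+\E_k[M_k(S_k-S_j)^\top].
\]
This settles the case $j<0$, so let $j\ge0$. In the last term $M_k$ may be replaced by $M_k-M_j$, because $\E_jM_j=0$ and $S_k-S_j$ is $\G_j$-measurable. The other term equals $\E_k[S_kS_j^\top]-(\E_kS_k)(\E_kS_j)^\top$. By~\eqref{H}, $|\E_kS_k|\,|\E_kS_j|\le C\theta^{k-j}$. Grouping pairs of indices by their minimum $i$, we also get
\[
\big|\E_k[S_kS_j^\top]-\E[S_kS_j^\top]\big|\le2B\sum_{i<j}(k-i)\theta^{k-i}\le C\theta^{(k-j)/2}.\qedhere
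\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}: Gaussian approximation of one block}

Suppose that $p>0$ and $\tilde p$ are probability densities on $\R^d$ with finite second moments, and that $\tilde p-p=\dv F$. Apply (W2) to $\rho_s=(1-s)p+s\tilde p$ and $b_s=-F/\rho_s$. Since $\rho_s\ge(1-s)p$ and $\int_0^1(1-s)^{-1/2}ds=2$, we obtain Peyre's inequality
\begin{equation}\label{peyre}
W_2(p,\tilde p)\le2\Big(\int\frac{|F|^2}{p}\,dx\Big)^{1/2}.
\end{equation}
We use it to compare a mixture of Gaussian laws with the Gaussian law of the same mean and covariance.

\begin{lemma}\label{mix}
Let $\Gamma\ge I$ be a fixed symmetric matrix. Let $\xi$ be a random vector and $H$ a random symmetric matrix with $|\xi|,|H|\le\frac12$, $\E\xi=0$ and $\E[\xi\xi^\top+H]=0$. Then, with $C$ depending only on $d$,
\[
W_2\big(\E\,\Nn(\xi,\Gamma+H),\,\Nn(0,\Gamma)\big)\le C\,\E\eta^2,
\qquad\eta^2:=|\Gamma^{-1/2}\xi|^2+|\Gamma^{-1/2}H|^2.
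\]
\end{lemma}

\begin{proof}
For $0\le t\le1$, let $p_t$ be the density of $\Nn(t\xi,\Gamma+t^2H)$. Consider the commuting operators $Q=\dv(H\nabla\,\cdot\,)$ and $J_t=tQ-\xi\cdot\nabla$. Taking Fourier transforms shows that $\partial_tp_t=J_tp_t$. Therefore $\partial_t^2p_t=(J_t^2+Q)p_t$ and
\[
\partial_t^3p_t=(J_t^3+3QJ_t)p_t=\dv F_t,\qquad
F_t:=(tH\nabla-\xi)J_t^2p_t+3H\nabla J_tp_t.
\]
At $t=0$ the first two derivatives are $-\xi\cdot\nabla p_0$ and $\dv((\xi\xi^\top+H)\nabla p_0)$, and both have mean zero. Taylor's formula gives
\[
\E p_1-p_0=\dv F,\qquad F=\frac12\int_0^1(1-t)^2\,\E F_t\,dt.
\]

To bound $F_t(x)$, use the variable $y=\Gamma^{-1/2}x$, so that $\nabla=\Gamma^{-1/2}\nabla_y$. Since $\Gamma\ge I$, the coefficients of $H\nabla$ and of $J_t$ in this variable are $O(\eta)$, and $\eta\le1$. Each term of $F_t$ contains at least two of these operators. Hence $F_t$ is a combination of $y$-derivatives of $p_t$ of order at most five, with coefficients $O(\eta^2)$.

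As a function of $y$, $(\det\Gamma)^{1/2}p_t$ is a Gaussian density whose mean has length at most $\frac12$ and whose covariance lies between $\frac12I$ and $\frac32I$. Its derivatives of order at most five are thus $O(e^{-3|y|^2/10})$, because $\frac3{10}<\frac13$. For $t=0$ it is the standard Gaussian density. It follows that $|F_t|\le C\eta^2e^{|y|^2/5}p_0$, and so
\[
\int\frac{|F|^2}{p_0}\,dx\le C(\E\eta^2)^2\int e^{2|y|^2/5-|y|^2/2}\,dy\le C(\E\eta^2)^2.
\]
Now apply~\eqref{peyre}.
\end{proof}

\begin{proposition}\label{block}
Under~\eqref{H}, for every $n\ge1$, almost surely,
\[
W_2\big(\Law(S_n\mid\G_n),\,\Nn(0,\Cov(S_n))\big)\le C\log^4(2n).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{cov}, after multiplying all the $A_k$ by a small constant depending only on $B,\theta,d$, we may assume that $|\xi_k|\le\frac12$ and $|P_k-\E P_k|\le\frac18$. Since $\E P_{k+1}-\E P_k=\E[\xi_k\xi_k^\top]$, we then have $|P_k-P_{k+1}|\le\frac12$. Set
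\[
\nu_k=\Law(M_k\mid\G_k)*\Nn(0,I),\qquad w_k=W_2\big(\nu_k,\Nn(0,I+P_k)\big).
\]
Each $w_k$ is bounded and $\G_k$-measurable, and $w_0=0$. Convolution with $\Nn(0,I)$ moves a law by at most $\sqrt d$ in $W_2$, and $|S_n-M_n|\le C$. By (W3) and Lemma~\ref{cov}, it therefore suffices to prove that $w_n\le C\log^4(2n)$. Choose an integer $1\le r\le C\log(2n)$ with $\theta^{r/2}\le1/n$.

\emph{Step 1: a recursion.} Let $0\le k<n$, $\Gamma=I+P_{k+1}$ and $H=P_k-P_{k+1}$. Since $\xi_k$ is $\G_k$-measurable, $\nu_{k+1}=\E_{k+1}[\delta_{\xi_k}*\nu_k]$. By (W1), this law is within $(\E_{k+1}w_k^2)^{1/2}$ of $\E_{k+1}\Nn(\xi_k,\Gamma+H)$. The matrix $\Gamma$ is $\G_{k+1}$-measurable, and by~\eqref{Psum} Lemma~\ref{mix} applies to the conditional law of $(\xi_k,H)$ given $\G_{k+1}$. Thus
\[
w_{k+1}\le(\E_{k+1}w_k^2)^{1/2}+C\,\E_{k+1}\big[|\Gamma^{-1/2}\xi_k|^2+|\Gamma^{-1/2}H|^2\big].
\]
Put $Y=\E_k[(M_k-M_{k-r})(S_k-S_{k-r})^\top]$. By~\eqref{Psum} and Lemma~\ref{cov},
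\[
H=Y-\E_{k+1}Y-\E_{k+1}[\xi_k\xi_k^\top]+O(1/n).
\]
Jensen's inequality, the bound $|S_k-S_{k-r}|\le Br$ and the conditional orthogonality of the $\xi_i$ give
\[
\E_{k+1}|\Gamma^{-1/2}Y|^2\le B^2r^2\sum_{i=k-r}^{k-1}\E_{k+1}|\Gamma^{-1/2}\xi_i|^2.
\]
Since also $|\Gamma^{-1/2}\xi_k\xi_k^\top|\le|\Gamma^{-1/2}\xi_k|$, we arrive at
\begin{equation}\label{rec}
w_{k+1}\le(\E_{k+1}w_k^2)^{1/2}+\beta_k,
\end{equation}
where
\[
\beta_k=\frac Cn+Cr^2\sum_{i=k-r}^{k}\E_{k+1}|(I+P_{k+1})^{-1/2}\xi_i|^2.
\]

\emph{Step 2: summing the errors.} Fix $s\le n$. For $0\le k\le s$ define
\[
G_k=I+\E_sP_k=I+\sum_{i<k}\E_s[\xi_i\xi_i^\top].
\]
These matrices are $\G_s$-measurable and increase with $k$. For $0\le i\le k<s$ we have $I+P_{k+1}\ge G_{k+1}-\frac14I\ge\frac12G_{i+1}$. Applying $1-x\le-\log x$ to the (positive) eigenvalues of $G_{i+1}^{-1}G_i$, we get
\[
\E_s|(I+P_{k+1})^{-1/2}\xi_i|^2\le2\tr\big(G_{i+1}^{-1}(G_{i+1}-G_i)\big)\le2\log\frac{\det G_{i+1}}{\det G_i}.
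\]
Each index $i$ occurs in at most $r+1$ of the $\beta_k$. As $G_0=I$ and $G_s\le(1+n)I$,
\begin{equation}\label{sum}
\sum_{k<s}\E_s\beta_k\le C+Cr^3\log\det G_s\le C\log^4(2n).
\end{equation}

\emph{Step 3: solving the recursion.} Let $w_*=\max_{k\le n}\|w_k\|_\infty<\infty$. Multiply~\eqref{rec} by $2w_{k+1}$ and use $2ab\le a^2+b^2$ to obtain
\[
w_{k+1}^2\le\E_{k+1}w_k^2+2w_*\beta_k.
\]
By iteration, $w_s^2\le2w_*\sum_{k<s}\E_s\beta_k$ for every $s\le n$. With~\eqref{sum} this gives $w_*^2\le Cw_*\log^4(2n)$, as required.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{main}}

\paragraph{The asymptotic covariance.}
By~\eqref{dec} and~\eqref{obs}, the components of
\[
u_\omega=\sum_{n\ge1}L_{\sigma^{-n}\omega}^n\psi_{\sigma^{-n}\omega}
\]
converge in $BV$, with essentially bounded norms.\footnote{The axioms on $\var$ make $L^1(m)$ separable, so the measurable $L^1(m)$-valued map $\omega\mapsto u_\omega$ has a jointly measurable version $u(\omega,x)$.} Let $g=\psi+u-u\circ\tau$, a bounded function. We have $L_\omega(\psi_\omega+u_\omega)=u_{\sigma\omega}$, so by~\eqref{cond} the terms of $S_n^\omega g$ are reversed martingale differences. By orthogonality and Birkhoff's theorem, for a.e.\ $\omega$,
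\[
\frac1n\Cov(S_n^\omega g)=\frac1n\sum_{k<n}\int g_{\sigma^k\omega}\,g_{\sigma^k\omega}^\top\,d\mu_{\sigma^k\omega}\longrightarrow\int gg^\top d\mu=:\Sigma^2.
\]
Since $S_n^\omega\psi-S_n^\omega g$ is uniformly bounded, $\frac1n\Cov(S_n^\omega\psi)$ has the same limit.

If $\Sigma^2v=0$, then $v\cdot g=0$ $\mu$-a.e., that is, $v\cdot\psi=r-r\circ\tau$ with $r=-v\cdot u$. Conversely, such a representation with $\esssup_\omega\|r(\omega,\cdot)\|_{BV}<\infty$ makes $v\cdot S_n^\omega\psi$ uniformly bounded, so $\Sigma^2v\cdot v=0$. This proves the first assertion.

\paragraph{Construction of the coupling.}
We return to a fixed $\omega$. The vector $Z_k$ will have covariance $V_k=\E[\xi_k\xi_k^\top]$. By~\eqref{Psum} and Lemma~\ref{cov},
\begin{equation}\label{V}
\sum_{k<n}V_k=\E P_n=\Cov(S_n)+O(1),
\end{equation}
which gives~\eqref{varest}.

For $q\ge0$, let $a=q^2$, $b=(q+1)^2$, $I_q=\{a,\dots,b-1\}$ and $\Delta_q=\sum_{k\in I_q}\xi_k$. The shifted sequence $(A_{a+k},\G_{a+k})_{k\ge0}$ satisfies~\eqref{H} with the same constants, so Proposition~\ref{block} applies to $S_b-S_a$. Moreover, $\Delta_q=S_b-S_a+O(1)$, and $\sum_{k\in I_q}V_k=\Cov(S_b-S_a)+O(1)$ by~\eqref{add} and~\eqref{V}. Hence, by (W3),
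\begin{equation}\label{blockq}
W_2\Big(\Law(\Delta_q\mid\G_b),\,\Nn\Big(0,\sum_{k\in I_q}V_k\Big)\Big)\le C\log^4(q+2).
\end{equation}
By (W1), there is a $\G_b$-measurable optimal coupling $\pi_q$ of these two laws.

Adjoin independent uniform variables $U_0,U_1,\ldots$, independent of $\G$. Using $U_q$ as the source of randomness, make two draws. First draw $Y_q$ from the conditional law under $\pi_q$ of the second coordinate, given that the first equals $\Delta_q$. Then draw $(Z_k)_{k\in I_q}$ from $\bigotimes_{k\in I_q}\Nn(0,V_k)$ conditioned on having sum $Y_q$.

Given $\G_b$, the pair $(\Delta_q,Y_q)$ has law $\pi_q$. Thus $(Z_k)_{k\in I_q}$ has the nonrandom conditional law $\bigotimes_{k\in I_q}\Nn(0,V_k)$, and is independent of $\G_b$. Consider the decreasing $\sigma$-algebras
\[
\mathcal H_q=\G_{q^2}\vee\sigma(U_p:p\ge q).
\]
The family $(Z_k)_{k\in I_q}$ is measurable with respect to $\G_{q^2}\vee\sigma(U_q)\subset\mathcal H_q$. It is independent of $\mathcal H_{q+1}$, because $(U_p)_{p>q}$ is independent of $\G\vee\sigma(U_q)$. Consequently all the $Z_k$ are independent. Furthermore, $D_q=\Delta_q-Y_q$ is $\mathcal H_q$-measurable and, by~\eqref{blockq},
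\begin{equation}\label{D}
\E[D_q\mid\mathcal H_{q+1}]=0,\qquad\|D_q\|_{L^2}\le C\log^4(q+2).
\end{equation}

\paragraph{The error estimates.}
For $n\ge2$ and $q=\lfloor\sqrt n\rfloor$, write
\begin{equation}\label{split}
S_n-\sum_{k<n}Z_k=(S_n-M_n)+\sum_{p<q}D_p+\sum_{q^2\le k<n}\xi_k-\sum_{q^2\le k<n}Z_k.
\end{equation}
The first term is bounded. By~\eqref{D} the $D_p$ are orthogonal, so the second term has $L^2$ norm at most $Cn^{1/4}\log^4n$. Each of the last two sums has at most $2\sqrt n$ orthogonal terms of bounded variance. This proves~\eqref{L2}.

By~\eqref{D}, the series $R=\sum_{p\ge2}D_p/(p^{1/2}\log^5p)$ converges in $L^2$. Its tail from $p=q$ on equals $\E[R\mid\mathcal H_q]$, so the series converges almost surely by the reversed martingale convergence theorem. Kronecker's lemma gives
\[
\sum_{p<q}D_p=o(q^{1/2}\log^5q)\quad\text{almost surely.}
\]
Finally, apply the Azuma--Hoeffding inequality to the coordinates of the $\xi_k$, read in reverse order, and the Gaussian tail bound to the sum of the $Z_k$. Each of the last two sums in~\eqref{split} exceeds $n^{1/4}\log n$ in norm with probability at most $Ce^{-(\log n)^2/C}$. This is summable in $n$, so the Borel--Cantelli lemma yields~\eqref{as}. The proof of Theorem~\ref{main} is complete.\qed

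\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{Buzzi} J. Buzzi, \emph{Exponential decay of correlations for random Lasota--Yorke maps}, Comm. Math. Phys. \textbf{208} (1999), 25--54.

\bibitem{DMR} J. Dedecker, F. Merlev\`ede and E. Rio, \emph{Quadratic transportation cost in the conditional central limit theorem for dependent sequences}, arXiv:2212.04287.

\bibitem{DFGTV} D. Dragi\v cevi\'c, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, \emph{Almost sure invariance principle for random piecewise expanding maps}, Nonlinearity \textbf{31} (2018), 2252--2280.

\bibitem{DH} D. Dragi\v cevi\'c and Y. Hafouta, \emph{Almost sure invariance principle for random dynamical systems via Gou\"ezel's approach}, Nonlinearity \textbf{34} (2021); arXiv:1912.12332.

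\bibitem{DHS} D. Dragi\v cevi\'c, Y. Hafouta and J. Sedro, \emph{A vector-valued almost sure invariance principle for random expanding on average cocycles}, J. Stat. Phys. \textbf{190} (2023); arXiv:2108.08714.

\bibitem{DS} D. Dragi\v cevi\'c and J. Sedro, \emph{Quenched limit theorems for expanding on average cocycles}, arXiv:2105.00548.

\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai, \emph{The CLT in high dimensions: quantitative bounds via martingale embedding}, Ann. Probab. \textbf{48} (2020), 2494--2524.

\bibitem{FKS} X. Fang, Y. Koike and Z.-Y. Su, \emph{Martingale central limit theorems in $p$-Wasserstein distance}, arXiv:2609.11557.

\bibitem{Gordin} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. \textbf{10} (1969), 1174--1176.

\bibitem{GO} S. Gou\"ezel, \emph{Almost sure invariance principle for dynamical systems by spectral methods}, Ann. Probab. \textbf{38} (2010), 1639--1671.

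\bibitem{HL} Y. Hafouta and J. Lepp\"anen, \emph{Optimal CLT error bounds in the second order Wasserstein metric via Stein's method for weakly dependent sequences}, arXiv:2610.30352.

\bibitem{Kifer} Y. Kifer, \emph{Limit theorems for random transformations and processes in random environments}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1481--1518.

\bibitem{LW} T. L. Lai and C. Z. Wei, \emph{Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems}, Ann. Statist. \textbf{10} (1982), 154--166.

\bibitem{MN} I. Melbourne and M. Nicol, \emph{A vector-valued almost sure invariance principle for hyperbolic dynamical systems}, Ann. Probab. \textbf{37} (2009), 478--505.

\bibitem{MR} F. Merlev\`ede and E. Rio, \emph{Strong approximation of partial sums under dependence conditions with application to dynamical systems}, Stochastic Process. Appl. \textbf{122} (2012), 386--417.

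\bibitem{Peyre} R. Peyre, \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance}, ESAIM Control Optim. Calc. Var. \textbf{24} (2018), 1489--1501.

\bibitem{PS} W. Philipp and W. Stout, \emph{Almost sure invariance principles for partial sums of weakly dependent random variables}, Mem. Amer. Math. Soc. \textbf{161} (1975).

\bibitem{Su} Y. Su, \emph{Vector-valued almost sure invariance principle for non-stationary dynamical systems}, arXiv:1903.09763.

\bibitem{Villani} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{Zai} A. Yu. Zaitsev, \emph{Estimates for the rate of strong approximation in the multidimensional invariance principle}, Zap. Nauchn. Sem. POMI \textbf{339} (2006), 37--53.

\bibitem{Zhai} A. Zhai, \emph{A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate}, Probab. Theory Related Fields \textbf{170} (2018), 821--845.

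\bibitem{ZX} Y. Zhang and Q. Xie, \emph{Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and stochastic approximation}, arXiv:2609.09480.

\end{thebibliography}
\end{footnotesize}
\end{document}
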